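\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}\ }

\title[Location-scale conditionals in both directions]{A characterization of the laws with location-scale conditionals in both directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all dependent pairs $(X,Y)$ such that $Y=f(X)+g(X)N$ and $X=h(Y)+k(Y)M$, with $N$ independent of $X$ and $M$ independent of $Y$. The four functions and the two noise densities are unknown. They are assumed to be of class $C^3$, with $g$, $k$ and the densities positive. This solves, for smooth positive densities, a problem going back to Narumi (1923), and it settles the identifiability problem for location-scale noise models in that class. The proof rests on the general solution of a functional equation with eight unknown functions.
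\end{abstract}

\maketitle

\section{Introduction}
By the Darmois--Skitovich theorem (see \cite{KLR}), a linear regression with an independent error can be reversed only in the normal case. Let $X$ and $Y$ be dependent and have a joint density. If $Y=\beta X+N$ and $X=bY+M$, where $N$ is independent of $X$ and $M$ is independent of $Y$, then $(X,Y)$ is Gaussian. In terms of densities, this describes the solutions of
$$p_X(x)\,p_N(y-\beta x)=p_Y(y)\,p_M(x-by).$$

Now let the regressions be nonlinear and the errors heteroscedastic:
\begin{align}\label{model}
Y=f(X)+g(X)N,\qquad X=h(Y)+k(Y)M.
\end{align}
Thus the conditional laws of $Y$ given $X$ have one shape, and so do those of $X$ given $Y$. Which pairs have this property? For positive densities, taking logarithms turns the question into the equation
\begin{align}\label{main}
A(x)+\nu\left(\frac{y-f(x)}{g(x)}\right)=B(y)+\eta\left(\frac{x-h(y)}{k(y)}\right),\qquad (x,y)\in\R^2,
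\end{align}
in which all eight functions are unknown.

The problem goes back to Narumi \cite{Nar}, who treated several prescribed forms of $f,g,h,k$. If the two shapes are prescribed instead, one arrives at the laws with normal conditionals \cite{Bha} and at their analogues for other families; see the monograph \cite{ACS}.

The same question is basic in causal inference. There the first relation in \eqref{model} is called a location-scale noise model, and the pairs satisfying both relations are those whose law does not tell the cause from the effect. For $g=k=1$, Hoyer et al.\ \cite{Hoy} derived a differential equation for such pairs, assuming three derivatives and positive densities. Zhang and Hyv\"arinen \cite{ZH} listed the exceptional cases of that model. For varying scales, the case in which $N$ and $M$ are both normal was solved in \cite{Khe,Imm}. For general noise, Strobl and Lasko \cite{SL} and Immer et al.\ \cite{Imm} obtained necessary conditions in the form of differential equations, and \cite{Lin} gives a criterion for symmetric noise. As far as we know, these equations have not been solved, and it was not known which noise laws can occur in \eqref{model}.

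We find the general integrable $C^3$ solution of \eqref{main} (Theorem \ref{mainfun}) and deduce the characterization (Theorem \ref{mainprob}). Up to affine changes of $x$ and $y$, the joint density is
$$e^{\kappa_1x+\kappa_2y}P(x,y)^{-\lambda},\qquad e^{\kappa_1x+\kappa_2y-P(x,y)}\qquad\mbox{or}\qquad |Q(x,y)|^{-2\lambda}e^{\mu\arg Q(x,y)}.$$
In each variable $t$ separately, $P$ is quadratic in $t$, affine in $e^t$, or affine in a two-sided power of $t$, while $Q$ is a complex polynomial of degree one in each variable. As a consequence we get the exact list of noise laws for which identifiability can fail. Outside this list the causal graph is identifiable for any number of variables (Corollaries \ref{cornoise} and \ref{cordag}). Noises with restricted support, or with kinks such as the Laplace law, are not treated.

The guiding idea comes from Ko\l{}odziejek's characterization of Kummer and Wishart matrices \cite{K18}, which develops \cite{K16}. There an equation for logarithms of densities is solved by sending its arguments to the boundary of the domain, where some of the unknown functions drop out. In \cite{K18}, as in the web-geometric treatment of planar maps in \cite{Gyo}, the map linking the two independent pairs is given. Here it is unknown, and the boundary limits are not known to exist. We therefore show first that $\nu'$ and $\eta'$ are rational functions, possibly of an exponential. The limits can then be taken, and they determine the solution.

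Section 2 fixes the notation. Equation \eqref{main} is solved in Section 3. Section 4 introduces the laws that appear in the answer, and Section 5 contains the probabilistic results.

\section{Notation and preliminaries}
Let $\ell(x,y)$ be the common value of the two sides of \eqref{main}. A \emph{solution} consists of eight real $C^3$ functions on $\R$ satisfying \eqref{main}, such that $g,k>0$, the functions $e^\nu$, $e^\eta$ and $e^\ell$ are integrable, and $\ell_{xy}\not\equiv0$. No increasing affine map other than the identity preserves a law with a density. Hence the last condition means that the pair $(f,g)$ is not constant, and equally that $(h,k)$ is not constant. We write
$$n=\frac{y-f(x)}{g(x)},\qquad m=\frac{x-h(y)}{k(y)},\qquad \psi=\nu',\qquad\varphi=\eta'.$$
To \emph{normalize} a solution is to make real affine changes of $x,y,n,m$ which keep $g$ and $k$ positive. For instance, a shift of $n$ replaces $f$ by $f+n_0g$.

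The left side of \eqref{main} is called \emph{additive} if $g$ is constant, \emph{multiplicative} if $f+n_0g$ is constant for some $n_0\in\R$, and \emph{full} otherwise. Every definition or statement about one side has a mirror version for the other.

Put $\alpha=g'/g$, $\beta=f'-\alpha f$, $\gamma=A'$ and $a=k'/k$, $b=h'-ah$, $c=B'$, and let
$$u=\alpha(x)y+\beta(x),\qquad v=a(y)x+b(y).$$
Differentiation of \eqref{main} gives
\begin{align}\label{first}
\ell_y=\frac{\psi(n)}{g},\qquad \ell_x=\frac{\varphi(m)}{k},\qquad \ell_x+u\ell_y=\gamma(x),\qquad \ell_y+v\ell_x=c(y),
\end{align}
and therefore
\begin{align}\label{ratio}
(1-uv)\ell_y=c-v\gamma,\qquad (1-uv)\ell_x=\gamma-uc.
\end{align}
Suppose that for $y=y_0$ the vectors $(1,\ell_x,x\ell_x)$ at $x=x_1,x_2,x_3$ are linearly independent. Write the last equation of \eqref{first} at these three points, with $\gamma-u\psi(n)/g$ in place of $\ell_x$. Solving, we express $a(y),b(y),c(y)$ as rational functions of $y$ and $\psi(n(x_i,y))$, $i=1,2,3$, with a denominator that does not vanish at $y_0$. We refer to this as \emph{Cramer's rule}.

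\begin{proposition}\label{basic}
Every solution has the following properties.
\begin{enumerate}[(i)]
\item The Wronskian of $1,\psi(n),n\psi(n)$ does not vanish identically.
\item The triple $(\alpha,\beta,\gamma)$ is not constant.
\item If $uv=1$ on an open rectangle $I\times J$, then on $I$ the triple $(\alpha,\beta,\gamma)$ is a constant vector divided by an affine function, and so is $(a,b,c)$ on $J$. In particular, $uv\not\equiv1$ on $\R^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The Wronskian is $2\psi'^2-\psi\psi''$. If it vanishes, then $1/\psi$ is affine on each component of $\{\psi\neq0\}$. Such a component has no finite endpoint, so $\psi$ is constant and $e^\nu$ is not integrable.

(ii) Otherwise $\int e^\ell\,\dd y$, which is proportional to $ge^A$, is an exponential function of $x$ and is not integrable.

(iii) Since $1/u$ is affine in $x$, we have $uu_{xx}=2u_x^2$, an identity between polynomials in $y$. Evaluate it at the zero of $u$ if $\alpha(x)\neq0$, and compare the coefficients of $y^2$ if $\alpha(x)=0$. In both cases $\alpha\beta'=\alpha'\beta$. Thus $u=L_1(y)/L_2(x)$ with $L_1,L_2$ affine. By \eqref{ratio}, $\gamma L_2=cL_1$, so both products are constant. If $I=\R$, then $L_2$ is constant, contrary to (ii).
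\end{proof}

A \emph{profile} is a function $w$, together with a space $\EE$, of one of three kinds:
\begin{align*}
&\mbox{quadratic:}&& w(t)=t^2,&&\EE=\mathrm{span}\{1,t,t^2\},\\
&\mbox{exponential:}&& w(t)=e^t,&&\EE=\mathrm{span}\{1,w\},\\
&\mbox{power:}&& w(t)=\theta_\pm|t|^r\ \mbox{ for }\pm t\geq0,&&\EE=\mathrm{span}\{1,w\}.
\end{align*}
Here $\theta_\pm>0$ and $r>3$, so that $w\in C^3$. Let $\Phi_\lambda(t)=t^{-\lambda}$, $t>0$, for $0<\lambda<\infty$, and let $\Phi_\infty(t)=e^{-t}$, $t\in\R$. The left side is \emph{standard with exponent} $\lambda\in(0,\infty]$ if, after a normalization,
\begin{align}\label{std}
e^{\nu(n)}=Ce^{\kappa n}\Phi_\lambda(1+w(n)),
\end{align}
where $\kappa=0$ for the quadratic kind, $g\equiv1$ for the exponential kind, and $\kappa=0$, $f\equiv0$ for the power kind.

The function $\nu$ determines both the kind and $\lambda$. Only the exponential kind has a tail in which $\nu$ is asymptotically linear, and then $\psi'$ is a polynomial in $\psi$ with coefficient $1/\lambda$ at $\psi^2$. For the other kinds, $r$ (or $2$) is the order of $\nu-\max\nu$ at the mode, and $\lambda r=-\lim\nu(n)/\log|n|$.

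We use two classical theorems.
\begin{itemize}
\item \emph{Bishop's theorem} \cite{Bis}, combined with Chow's theorem. Let $\Omega$ be the complement of an algebraic curve in $\mathbb P^1\times\mathbb P^1$. A closed analytic curve in $\Omega$ of finite area has an algebraic closure.
\item \emph{The Briot--Bouquet theorem} (see the introduction of \cite{ELN}). If $\varphi$ is meromorphic on $\C$ and $\varphi,\varphi'$ are algebraically dependent over $\C$, then $\varphi(m)$ is rational in $m$, rational in $e^{\tau m}$ for some $\tau\in\C$, or elliptic.
\end{itemize}

\section{Functional equations}
We begin with regularity.

\begin{lemma}\label{analytic}
If the left side is not multiplicative, then $\psi$ is real analytic on $\R$. If neither side is multiplicative, then all eight functions are real analytic.
\end{lemma}
\begin{proof}
We claim that every open interval $J_0$ contains an open interval $J$ such that either $(a,b,c)$ is analytic on $J$, or $\ell_{xy}=0$ on $\R\times J$.

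By the mirror version of Proposition \ref{basic}(i), there is an open rectangle $I\times J$, with $J\subset J_0$, on which the Wronskian in $x$ of $1,\ell_x,x\ell_x$ has no zero. After shrinking it, we may assume that on it $u\equiv0$, or $uv\equiv1$, or $u(1-uv)$ has no zero.

If $u\equiv0$, then $\ell_{xy}=0$ on the rectangle, so $v\ell_x=c-\ell_y$ does not depend on $x\in I$. Hence $a=b=0$ on $J$, and $\ell_y=c(y)$ on $\R\times J$. If $uv\equiv1$, we apply Proposition \ref{basic}(iii). In the third case we differentiate the last two equations of \eqref{first} in $y$ and eliminate $\ell_{yy}$:
$$u\,\bigl[c'-(a'x+b')\ell_x\bigr]=-(1-uv)\ell_{xy}-\alpha\ell_y .$$
For fixed $x$, formulas \eqref{ratio} give $\ell_x$, $\ell_y$ and $\ell_{xy}=\partial_x\ell_y$ as rational functions of $(y,a,b,c)$, whose denominators are powers of $1-uv$. Take three values of $x$ with independent vectors $(1,\ell_x,x\ell_x)$ and solve for $(a',b',c')$. We see that $(a,b,c)$ locally satisfies a nonsingular analytic differential equation, so it is analytic. The claim is proved.

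Suppose that $\psi$ is not analytic at $n_0$, and let $\xi=f+n_0g$. The open set $O=\{\xi'\neq0\}$ is not empty, and $\xi'(x)=u(x,\xi(x))$. Take any open interval $I_0\subset O$, apply the claim to $J_0=\xi(I_0)$, and put $I=I_0\cap\xi^{-1}(J)$. For $x\in I$ the function $\ell_y(x,\cdot)$ is not analytic at $\xi(x)$. If $\ell_{xy}=0$ on $\R\times J$, then $u\ell_y=\gamma-\ell_x$ is constant in $y\in J$, a contradiction. So $(a,b,c)$ is analytic on $J$. A continuous quotient of analytic functions of one variable is analytic, and therefore \eqref{ratio} forces $uv=1$ on $I\times J$.

Such intervals $I$ fill a dense subset of $O$. Hence $\xi'(x)v(x,\xi(x))=1$ on the closure of $O$, which gives $O=\R$. The $C^2$ function $V=(\alpha,\beta,\gamma)$ thus has no zero. By Proposition \ref{basic}(iii), $(V/|V|)'=0$ and $(1/|V|)''=0$ on a dense set, and so everywhere. A positive affine function on $\R$ is constant, so $V$ is constant. This contradicts Proposition \ref{basic}(ii).

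If $\psi$ and $\varphi$ are analytic, then so are $a,b,c,\alpha,\beta,\gamma$, by Cramer's rule. The remaining functions are obtained from these by integration.
\end{proof}

\begin{lemma}\label{additive}
If both sides are additive, then they are standard with the same exponent.
\end{lemma}
\begin{remark}
This is the case studied in \cite{ZH}. We give a short proof of the form that we need.
\end{remark}
\begin{proof}
Normalize so that $g=k=1$. Then $u=f'(x)$, $v=h'(y)$ and
$$K:=\ell_{xy}=-u\psi'(n)=-v\varphi'(m).$$
By analyticity, $K(1-uv)\neq0$ on some rectangle. Computing $(\log|K|)_{xy}/K$ there in two ways, we get
$$\frac{(\log|\psi'|)''}{\psi'}(n)=\frac{(\log|\varphi'|)''}{\varphi'}(m).$$
The Jacobian of $(n,m)$ is $uv-1\ne0$, so both sides equal a constant $2\varepsilon$. Two integrations give $\psi'=\varepsilon\psi^2+\varepsilon_1\psi+\varepsilon_0$ on an interval, and hence on $\R$. The function $\varphi$ satisfies an equation of the same form with the same $\varepsilon$.

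If $\varepsilon=0$, then $\psi$ is affine in $n$ or in $e^{\tau n}$, and integrability gives \eqref{std} with $\lambda=\infty$. If $\varepsilon\neq0$, a nonconstant global solution joins two real zeros of the quadratic. Then $\nu=\kappa n-\lambda\log(1+Ce^{\tau n})+\mathrm{const}$, with $C>0$ and $\lambda=1/\varepsilon$. Integrability gives $\lambda>0$.
\end{proof}

The next lemma makes it possible to pass to the boundary. Its first step adapts the classical continuation argument for functions with an addition or multiplication theorem.

\begin{lemma}\label{rational}
Let the left side be full and the right side not multiplicative. Then $\psi$ is rational, and after a normalization one of two cases holds.
\begin{enumerate}
\item[(R)] $\varphi$ is rational. We put $z=x$.
\item[(E)] $k=1$, $\varphi$ is rational in $e^m$ with primitive period $2\pi\ii$, and $e^h$ extends to a single-valued holomorphic function off a discrete subset of $\C$. We put $z=e^x$.
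\end{enumerate}
Moreover, $\psi$ has poles in $\C$ if and only if $\varphi$ does. In that case let $n_1,\ldots,n_s$ and $m_1,\ldots,m_t$ be their distinct poles, the latter taken modulo $2\pi\ii$ in case (E). Then there is a real polynomial $F$ such that for all real $x,y$,
\begin{align}\label{F}
F(z,y)=F_0(z)\prod_{i=1}^s\bigl(y-f(x)-n_ig(x)\bigr)=\widetilde F_0(y)\prod_{j=1}^t\bigl(z-z_j(y)\bigr).
\end{align}
Here $z_j=h+m_jk$ in case (R) and $z_j=e^{h+m_j}$ in case (E). The polynomials $F_0(z)$ and $\widetilde F_0(y)$ do not vanish for real $x$ and $y$.
\end{lemma}
\begin{proof}
All functions are analytic by Lemma \ref{analytic}. In particular, the three points in Cramer's rule can be taken in any interval.

\step{1} \emph{$\psi$ and $\varphi$ are meromorphic on $\C$.}
Since $g$ is not constant, we can choose the points $x_1,x_2,x_3$ and a point $x_0$ so that $g(x_0)<\min_{i\geq1} g(x_i)$ and $uv\not\equiv1$ on the line $x=x_0$. Put $y=f(x_0)+g(x_0)\zeta$. Cramer's rule and \eqref{ratio} express $\psi(\zeta)$ as a rational function of $\zeta$ and $\psi(T_i\zeta)$, $i=1,2,3$. Here $T_i\zeta=n(x_i,y)$ are real affine maps with slopes in $(0,q]$, for some $q<1$. Let $I$ be a compact interval containing their fixed points, so that $T_iI\subset I$. If $\psi$ is meromorphic in the complex $\delta$-neighbourhood of $I$, the formula extends it to the $\delta/q$-neighbourhood. Hence $\psi$ extends to $\C$. The same argument applies to $\varphi$ if $k$ is not constant.

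Let $k=1$. Choose $y_0$ with $h'(y_0)\neq0$ and normalize so that $h(y_0)=0$. Let $y(\tau)$, $|\tau|<\varepsilon$, be the local holomorphic inverse of $h$, with $\varepsilon$ so small that $c$ and $v$ are holomorphic on its range. Suppose that $\varphi$ is meromorphic for $|m|<\delta$. Cramer's rule, with three points arbitrarily close to $y_0$, extends $\alpha,\beta,\gamma$ to $|x|<\delta$. So $(\gamma-uc)/(1-uv)$, evaluated at $(x,y(\tau))$, is meromorphic on the bidisc $|x|<\delta$, $|\tau|<\varepsilon$. Near the origin it equals $\varphi(x-\tau)$, so it is annihilated by $\partial_x+\partial_\tau$. The bidisc is convex, so this function depends only on $x-\tau$, and it extends $\varphi$ to $|m|<\delta+\varepsilon$. Iterating, we reach $\C$.

It follows that $a,b,c,\alpha,\beta,\gamma$ are meromorphic on $\C$ and, by \eqref{ratio}, that $\ell_x,\ell_y$ are meromorphic on $\C^2$. Let $E$ be the set of poles of $\alpha,\beta,\gamma$. Since $g'=\alpha g$ and $f'=\alpha f+\beta$, the pair $(f,g)$ continues along every path in $\C\setminus E$, with $g\neq0$. The pair $(h,k)$ continues in the same way, and \eqref{first} holds for all branches.

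\step{2} \emph{The number of branches.}
Fix a small closed disc $D$ with real centre, near which $f,g,\gamma$ are holomorphic and $g\neq0$. By \eqref{ratio}, for $y\in\C$ outside a discrete set,
\begin{align}\label{UW}
\psi(n(x,y))=\frac{U_y(x)}{W_y(x)},\qquad U_y=g\,(c-v\gamma),\quad W_y=1-uv\not\equiv0.
\end{align}
All $U_y$ and $W_y$ lie in one finite-dimensional space $\WW$ of functions holomorphic near $D$. By Hurwitz's theorem and compactness of the unit sphere, the nonzero elements of $\WW$ have a uniformly bounded number of zeros in $D$. Thus the nonconstant function \eqref{UW} takes each finite value a uniformly bounded number of times in $D$. On the other hand, $n(x,y)/y\to1/g(x)$ as $y\to\infty$, so $n(D,y)$ contains arbitrarily large discs. Hence $\psi$ has no nonzero period.

Two branches of $(f,g)$ at one point give the same $\ell_y$. They therefore differ by an affine map $T$ with $\psi(T\zeta)T'=\psi(\zeta)$. The group of such maps contains no nontrivial translation, so it is abelian and fixes a point $\zeta_0$. By Proposition \ref{basic}(i), the Laurent series of $\psi$ at $\zeta_0$ has a nonzero term of some degree $j\neq-1$. Then $(T')^{j+1}=1$, so the group is finite and $(f,g)$ has finitely many branches. The same holds for $(h,k)$ if $k$ is not constant.

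If $k=1$, two branches of $h$ differ by a period of $\varphi$. The group of periods is discrete and invariant under conjugation. It contains no nonzero real number, because $e^\eta$ is integrable. So it is trivial or, after a normalization, equal to $2\pi\ii\mathbb Z$. In the latter case put $z=e^x$ and $\XX=\C\setminus\{0\}$. Then $e^h$ is single-valued, and $\ell_x,\ell_y,\alpha,\beta,\gamma$ depend on $x$ only through $z$. The argument above shows that $(f,g)$ has finitely many branches as a function of $z$ too, and we regard $E$ as a subset of $\XX$. In all other cases put $z=x$ and $\XX=\C$.

\step{3} \emph{The poles.}
Let $Z\subset\XX\times\C$ be the union of those irreducible polar curves of $\ell_y$ which are neither horizontal nor vertical lines. By \eqref{first}, $\ell_x$ gives the same set. A pole $n_i$ of $\psi$ is not real, so $f+n_ig$ is not constant. Over $\XX\setminus E$, the set $Z$ therefore consists of the graphs $y=f+n_ig$, where $n_i$ runs over all poles of $\psi$. Likewise, off a discrete set of values of $y$, it consists of the graphs $x=h+m_jk$. In particular, $\psi$ has poles if and only if $\varphi$ does.

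Let $Z\neq\emptyset$. Each irreducible component is the closure of the analytic continuation of one graph. By Step 2 it has finite degree over both axes. Its area in $\mathbb P^1\times\mathbb P^1$ is then finite, and it is algebraic by Bishop's theorem. Using two conjugate poles, we see that $f$ and $g$ are algebraic in $z$. Similarly, $h$ and $k$ are algebraic in $y$ if $z=x$, and $e^h$ is algebraic in $y$ if $z=e^x$. So $\alpha,\beta,a,b$ are algebraic and single-valued, that is, rational. By \eqref{ratio}, the nonzero rational function $1-uv$ vanishes on $Z$. Hence $Z$ is an algebraic curve, and the numbers $s$ and $t$ of poles are finite.

The reduced equation $F$ of $Z$ can be taken real, and it satisfies \eqref{F}. A zero of $F_0$ at a real $x$, or of $\widetilde F_0$ at a real $y$, would put a vertical or horizontal line in $Z$.

\step{4} \emph{Growth.}
Choose a real $x_1$ inside $D$, a closed disc $D'\subset D$ and $q<1$ such that $g(x_1)<q\min_{D'}|g|$. Let $\|\cdot\|$ be the maximum norm on $D$. By compactness, there is $\delta>0$ such that each $W\in\WW$ satisfies $|W|\geq\delta\|W\|$ on some circle in $D$ centred at $x_1$. For large $|y|$ the function \eqref{UW} is holomorphic on $D$, by Step 3. The maximum principle and the equivalence of norms on $\WW$ give
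$$|\psi(n(x_1,y))|\leq\frac{\|U_y\|}{\delta\|W_y\|}\leq C\,\frac{\max_{D'}|U_y|}{\|W_y\|}\leq C\max_{x\in D'}|\psi(n(x,y))|.$$
Let $R_0$ exceed the moduli of all poles of $\psi$. We conclude that for all large $|\zeta|$,
$$|\psi(\zeta)|\leq C\max\{|\psi(\zeta')|\colon R_0\leq|\zeta'|\leq q|\zeta|\}.$$
So $\psi$ grows polynomially and is rational. The same argument applies to $\varphi$ if $k$ is not constant.

If $k=1$, then for fixed real $x$ both $\varphi(x-h(y))=\ell_x$ and $\varphi'(x-h(y))=\ell_{xx}$ are rational in $y$, because $\ell_x=\gamma-u\psi(n)/g$. Thus $\varphi$ and $\varphi'$ are algebraically dependent. The Briot--Bouquet theorem and the description of the periods in Step 2 give (R) or (E).
\end{proof}

If $\psi$ is rational, integrability of $e^\nu$ shows that $\psi(n)\sim-Cn^{d-1}$ at infinity, with $C>0$ and $d\in\{0,2,4,\ldots\}$. It is unbounded on $\R$ exactly when $d\geq2$. For rational $\varphi$ we denote the corresponding number by $d'$. The possible boundary limits are as follows.

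\begin{lemma}\label{limit}
Let $\psi$ be rational, $f_j\in\R$, $g_j>0$ and $\tau_j\to\infty$. Suppose that
$$\frac{1}{\tau_jg_j}\,\psi\left(\frac{y-f_j}{g_j}\right)\to R'(y),\qquad y\in\R,$$
for a nonconstant $C^1$ function $R$. Then $d\geq2$. If $R$ is not affine, then $(f_j,g_j)\to(y_0,0)$ along a subsequence, for some $y_0\in\R$, and $R(y)=C_0+C_1(y-y_0)^d$.
\end{lemma}
\begin{proof}
We may assume that $f_j\to y_0\in[-\infty,\infty]$. Take a real $y_1\neq y_0$ with $R'(y_1)\neq0$ and put $\zeta_j=(y_1-f_j)/g_j$. Then $|\zeta_j\psi(\zeta_j)|\to\infty$, so $|\zeta_j|\to\infty$ and $d\geq2$. For $y\neq y_0$ it follows that
$$\frac{R'(y)}{R'(y_1)}=\lim_{j\to\infty}\left(\frac{y-f_j}{y_1-f_j}\right)^{d-1}.$$
If $y_0$ is infinite, then $R$ is affine. Otherwise $g_j\to0$ and $R$ has the stated form.
\end{proof}

We can now solve the equation.

\begin{theorem}\label{mainfun}
After a normalization, every solution of \eqref{main} is of one of two forms.
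\begin{enumerate}[(i)]
\item Both sides are standard with the same exponent $\lambda\in(0,\infty]$, and
\begin{align}\label{sol1}
e^{\ell(x,y)}=e^{\kappa_1x+\kappa_2y}\,\Phi_\lambda(P(x,y)),\qquad P\in\EE_1\otimes\EE_2.
\end{align}
Here $\EE_1,\EE_2$ are the spaces of two profiles, and $\kappa_i=0$ unless the $i$th profile is exponential.
\item Both $e^\nu$ and $e^\eta$ are proportional to $(1+t^2)^{-\lambda}e^{\pm\mu\arctan t}$, and
\begin{align}\label{sol2}
e^{\ell(x,y)}=C\,|Q(x,y)|^{-2\lambda}e^{\mu\arg Q(x,y)}.
\end{align}
Here $\lambda>1/2$, $\mu\in\R$, the complex polynomial $Q=q_{00}+q_{10}x+q_{01}y+q_{11}xy$ has no zero in $\R^2$, and $\arg Q$ is a continuous branch.
\end{enumerate}
\end{theorem}
\begin{proof}
If both sides are standard with exponent $\lambda$, then $P=\Phi_\lambda^{-1}(e^{\ell-\kappa_1x-\kappa_2y})$ satisfies $P(\cdot,y)\in\EE_1$ and $P(x,\cdot)\in\EE_2$ for all $x,y$. Hence $P\in\EE_1\otimes\EE_2$. So \eqref{sol1} follows from the first assertion of (i).

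In Steps 1--5 neither side is multiplicative. By Lemma \ref{additive} and symmetry we may assume that the left side is full, so that Lemma \ref{rational} applies. Note that $f$ and $h$ are then nonconstant in every normalization. Step 1 separates light tails from heavy ones, Step 2 treats the former and Steps 3--5 the latter. Step 6 deals with multiplicative sides. We shall use the following remark.
\begin{itemize}
\item[$(*)$] Let $G$ be a polynomial with simple zeros. If $Gf$ is a polynomial of degree at most $\deg G$ and $Gf^2$ has no pole in $\C$, then $f$ is constant.
\end{itemize}
Indeed, $f$ has no pole, so it is a polynomial, and its degree is zero.

\step{1} \emph{Limits at infinity.}
Below, $C$ denotes various nonzero constants. If $\psi$ is unbounded on $\R$, then $\ell_x=\gamma-u\psi(n)/g$ gives
\begin{align}\label{limy}
\lim_{y\to+\infty}y^{-d}\,\frac{\varphi(m)}{k(y)}=C\,(g^{-d})'(x).
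\end{align}
So $\varphi$ is unbounded on $\R$. This is clear in case (E), and follows from the mirror version of Lemma \ref{limit} in case (R).

Conversely, let $\varphi$ be unbounded on $\R$. In case (E), reflect $x$ if necessary so that $\varphi(m)\sim Ce^{lm}$ as $m\to+\infty$, for an integer $l\geq1$. From $\ell_y=c-v\varphi(m)/k$ we get
\begin{align}\label{limx}
\lim_{x\to+\infty}\frac{\psi(n)}{\tau(x)g(x)}=C\,R'(y),\qquad
(\tau,R)=\begin{cases}(x^{d'},\,k^{-d'})&\mbox{in (R), $k$ nonconstant},\\
(x^{d'-1},\,h)&\mbox{in (R), $k$ constant},\\
(e^{lx},\,e^{-lh})&\mbox{in (E)}.\end{cases}
\end{align}
By Lemma \ref{limit}, $\psi$ is unbounded. Thus $\psi$ and $\varphi$ are both unbounded or both bounded on $\R$.

\step{2} \emph{The unbounded case.}
A positive nonconstant function on $\R$ is not affine. In case (R), Lemma \ref{limit} applied to \eqref{limy} therefore gives
\begin{align}\label{G}
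g(x)^{-d}=C_0+C_1(x-x_0)^{d'},\qquad C_0,C_1>0,
\end{align}
and shows that $k$ is not constant. So the right side is full as well. In case (E), \eqref{limx} gives $e^{-lh}=C_0+C_1(y-y_0)^d$ with $C_0,C_1>0$. This polynomial has simple zeros and $e^h$ is single-valued, so $l=1$. Also, $\varphi$ is bounded at $-\infty$, since otherwise the same argument would make $e^h$ a polynomial too.

In both cases, \eqref{limx} yields a sequence $x_j\to+\infty$ along which $(f,g)\to(y_0,0)$. Suppose that $\psi$ has poles. Divide \eqref{F} by $z^t$, put $y=f+n_1g$ and pass to the limit. We get $\widetilde F_0(y_0)=0$, which is impossible. So neither $\psi$ nor $\varphi$ has poles.

Thus $\nu$ is a polynomial of degree $d$, and we normalize it to $-n^d+\nu_2n^{d-2}+\cdots$. In case (R), $\eta$ is a polynomial of degree $d'$; put $\kappa=0$. In case (E), $\eta=\kappa m-Ce^m+\mathrm{const}$. Hence $\ell-\kappa x$ is a polynomial in $(z,y)$. Its coefficient of $y^d$ is $-G$, where $G=g^{-d}$. The polynomial $G$ has simple zeros, and its degree equals the degree of $\ell-\kappa x$ in $z$. This follows from \eqref{G} in case (R), and in case (E) both degrees equal one. If $d\geq4$, the next two coefficients are
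$$d\,Gf\qquad\mbox{and}\qquad-\tbinom d2Gf^2+\nu_2G^{(d-2)/d}.$$
Both are polynomials in $z$ of degree at most $\deg G$. So $f$ is constant by $(*)$, a contradiction. Therefore $d=2$, and in case (R) also $d'=2$, by symmetry. Both sides are standard with $\lambda=\infty$.

\step{3} \emph{The bounded case (E).}
From now on $d=0$, so $\psi$ has $s\geq2$ poles. We shift $n$ so that $\sum n_i=0$. Then $-sF_0f$ is the coefficient of $y^{s-1}$ in $F$. We first show, in both cases (R) and (E), that
\begin{align}\label{s2}
\mbox{if $F_0$ has $t$ simple zeros, then $s=2$.}
\end{align}
Let $y_i=f+n_ig$ be the roots of $F(z,\cdot)$, for generic complex $z$. Any two of them give $f$ as a fixed linear combination. So all but at most one satisfy $|y_i|\geq\delta|f|$, with $\delta>0$ fixed. By Landau's inequality, $|F_0|\prod\max(1,|y_i|)$ is at most the Euclidean norm of the coefficients of $F(z,\cdot)$, which is locally bounded in $z$. If $s\geq3$, then $F_0f^2$ has no pole, and $(*)$ makes $f$ constant. This proves \eqref{s2}.

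In case (E), $e^h$ is algebraic and single-valued. So $e^h=H_0/H_1$, with coprime real polynomials that are positive on $\R$. After reflecting $x$ we may assume that $\deg H_0\geq\deg H_1$. Up to a constant,
$$F=\prod_{j=1}^t\bigl(zH_1(y)-e^{m_j}H_0(y)\bigr).$$
Let $x\to-\infty$. The $s$ roots $f+n_ig$ converge to the roots of $H_0^t$, which are not real. So, along a subsequence, $(f,g)$ has a finite limit with positive second coordinate. The limiting roots are then distinct, whence $t=1$. The single pole has $e^{m_1}<0$, and after a shift of $m$ we have $m_1=\pi\ii$ and $F=H_0+zH_1$.

Both $H_0$ and $H_1$ have even degree. If $\deg H_1<s$, the coefficients of $y^s$ and $y^{s-1}$ in $F$ are constant, and so is $f$. Hence $\deg H_1=s$ and $F_0$ has degree one. By \eqref{s2}, $s=2$.

\step{4} \emph{The bounded case (R).}
Shift $m$ so that $\sum m_j=0$. We show that $s=t=2$.

Suppose first that $F_0$ is not constant. As $y\to+\infty$, we have $y^{-s}F\to F_0$. So along a sequence some root $h+m_jk$ converges to a zero of $F_0$, which is not real. Then $(h,k)$ has a finite limit with positive second coordinate, and all $t$ roots converge to distinct points. Thus $F_0$ has $t$ simple zeros. In particular $F$ contains the monomial $x^ty^s$, so $\widetilde F_0$ is not constant, and by symmetry it has $s$ simple zeros. Now \eqref{s2} and its mirror version give $s=t=2$.

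It remains to consider constant $F_0$ and $\widetilde F_0$. Then $f$ and $h$ are nonconstant polynomials. The $n_i$ are not real, so for real $x\to\infty$,
$$(|f|+g)^s\asymp|F(x,0)|\asymp|x|^t.$$
Hence $t\geq s$. By symmetry $s=t$, the functions $f,h$ are affine, and $g,k$ grow at most linearly. The function $k$ is not constant: otherwise $F=0$ would consist of lines with a real slope, and $g$ would be constant.

Write $\prod(n-n_i)=\sum_je_jn^{s-j}$, so that $F=F_0\sum_j e_jg^j(y-f)^{s-j}$ and $e_s\neq0$. Each $e_jg^j$ is a polynomial in $x$. Let $\varrho=\gcd\{j\geq1\colon e_j\neq0\}$. Then $G=g^\varrho$ is a nonconstant positive polynomial of degree at most $\varrho$, so $\varrho\geq2$. As $F$ is a polynomial in $x$ and $(y-f)^\varrho$, we have $F_y=0$ on the line $\Lambda=\{y=f(x)\}$. Symmetrically, $F_x=0$ on $\widetilde\Lambda=\{x=h(y)\}$. The restriction $F|_\Lambda=F_0e_sG^{s/\varrho}$ is not constant, so $\Lambda\neq\widetilde\Lambda$.

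For complex $x$, the roots of $F(x,\cdot)$ are distinct unless they all equal $f(x)$. So all singular points of the curve $F=0$ lie on $\Lambda$, and likewise on $\widetilde\Lambda$. There is thus at most one of them. If $\varrho<s$, two conjugate zeros of $G$ would give two singular points. Hence $\varrho=s$, and by symmetry
$$F=F_0\,(y-f(x))^s+G_1(x)=\widetilde F_0\,(x-h(y))^s+G_2(y)$$
for some polynomials $G_1,G_2$. Applying $\partial_x\partial_y$ shows that $(y-f)^{s-2}$ and $(x-h)^{s-2}$ are proportional. Since $\Lambda\neq\widetilde\Lambda$, we get $s=2$.

\step{5} \emph{The poles are simple.}
Normalize so that the poles of $\psi$ are $\pm\ii$, and in case (R) do the same for $\varphi$. Consider a generic point of a component $\Sigma$ of the curve $F=0$. Near it, $\Sigma$ is given both by $n=n_i$ and by $m=m_j$. So $n-n_i=\chi\cdot(m-m_j)$, with $\chi$ holomorphic and nonzero. By \eqref{first},
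$$\psi(n)\,\dd n-\varphi(m)\,\dd m=c\,\dd y-\gamma\,\dd x,$$
and the right side is holomorphic there. Comparing leading terms, we see that the two poles have the same order $\iota+1$ and that $\chi^\iota$ is constant on $\Sigma$. If $\iota=0$, the two residues are equal.

Suppose that $\iota\geq1$. Then $\chi$ is locally constant on $\Sigma$, and $n_y=\chi m_y$ there, that is, $k=-\chi gv$. Since $v=\dd x/\dd y$ along $\Sigma$, we obtain
\begin{align}\label{tang}
k^2\,\dd y^2=\chi^2g^2\,\dd x^2\qquad\mbox{along }\Sigma.
\end{align}
Here $g^2$ and $k^2$ are rational, by \eqref{F}.

In case (E), $\Sigma$ is the curve $z=-H_0/H_1$, and \eqref{tang} says that $g^2h'(y)^2$ is constant on it. At a zero of $H_0$ the function $h'$ has a pole and $z=0$. But $g^2\neq0$ at $z=0$, by Step 3. This is a contradiction.

In case (R), on $\Sigma$ we have $F_y^2=-4F_0^2g^2$, $F_x^2=-4\widetilde F_0^2k^2$ and $F_x\dd x+F_y\dd y=0$. So \eqref{tang} becomes
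$$\frac{\dd x^2}{F_0(x)}=C\,\frac{\dd y^2}{\widetilde F_0(y)},\qquad C\neq0.$$
If $F_0$ and $\widetilde F_0$ are constant, then $\Sigma$ is a line. Then $g$ is affine and positive, hence constant, which is false. Otherwise both are quadratics with simple zeros. Take a point of the smooth compact model of $\Sigma$ where $y=\infty$; there $x$ is a zero of $F_0$. In a local parameter, the right side has a double pole, while the left side has at most a simple one. This is again a contradiction.

Thus $\psi(n)=\rho/(n-\ii)+\bar\rho/(n+\ii)$. In case (E), $\varphi$ has only one pole modulo $2\pi\ii$, so $\rho=\bar\rho=:-\lambda$. Being bounded on $\R$, $\varphi$ equals $\kappa-\lambda e^m/(1+e^m)$. In case (R), $\varphi$ has the same form as $\psi$, with residues $\rho$ and $\bar\rho$ in some order. So if $\rho$ is real, both sides are standard with exponent $\lambda=-\rho$.

If $\rho$ is not real, we use the fact that the residue is constant on each component of $F=0$. There are then two conjugate components, each of degree one in $x$ and in $y$. Let $Q=0$ be the one with residue $\rho$. Then $\ell-2\,\mathrm{Re}(\rho\log Q)$ has zero partial derivatives, which gives (ii).

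\step{6} \emph{Multiplicative sides.}
Let the right side be multiplicative, and normalize so that $h=0$. Put
$$\ell^\pm(\xi,y)=\ell(\pm e^\xi,y)+\xi,\qquad \eta^\pm(t)=\eta(\pm e^t)+t.$$
Then $\ell^\pm=B+\log k+\eta^\pm(\xi-\log k)$. So $\ell^+$ and $\ell^-$ come from solutions with an additive right side and with the same $\nu$.

We show that if the theorem holds for $\ell^\pm$, then it holds for $\ell$. This suffices. Indeed, if the left side of $\ell$ is additive, then $\ell^\pm$ are covered by Lemma \ref{additive}. By symmetry and Steps 1--5, the theorem then holds whenever one side is additive. That covers $\ell^\pm$ in general.

We have $\eta^\pm(t)-t\to\eta(0)$ as $t\to-\infty$. This excludes (ii) for $\ell^\pm$, and it forces the exponential kind for $\eta^\pm$. The exponent $\lambda$ and the kind of the left side are determined by $\nu$, so they are the same for both signs. For the exponential kind, $g$ is constant on each half-line. For the power kind, $f+n_0g$ is constant on each half-line, where $n_0$ is the mode of $\nu$. By continuity, the left side of $\ell$ is standard with exponent $\lambda$. The limit at $-\infty$ also gives
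$$e^{\eta(m)}=C\,\Phi_\lambda(1+\theta_\pm|m|^{r_\pm})\quad\mbox{for }\pm m\geq0,\qquad \theta_\pm,r_\pm>0.$$

To see that $r_+=r_-$, let $P=\Phi_\lambda^{-1}(e^{\ell-\kappa_2y})$, so that $P(x,\cdot)\in\EE_2$. Then $\theta_\pm k^{-r_\pm}$ equals $P(\pm1,\cdot)-P(0,\cdot)$ if $\lambda=\infty$, and this difference divided by $P(0,\cdot)$ otherwise. So each of $k^{-r_+}$ and $k^{-r_-}$ is a nonconstant quotient of two positive elements of $\EE_2$. It is a rational function of $y$ for the quadratic kind, and of $w(y)$ for the other kinds. Its zeros and poles in $\C$ are simple, and there is at least one. Comparing residues of the logarithmic derivatives gives $r_+=r_-=:r$.

Finally, $\eta\in C^3$ requires $r>3$, or else $r=2$ and $\theta_+=\theta_-$. So the right side is standard with exponent $\lambda$.
\end{proof}

\section{Probability laws on $\R$ and $\R^2$}
A law on $\R$ is called \emph{exceptional} if, up to an affine map, its density is proportional to a function in the following table. Here $w$ is a power profile.
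$$\begin{array}{ll}
e^{-t^2}&\mbox{normal},\\[2pt]
(1+t^2)^{-\lambda}e^{\mu\arctan t},\quad\lambda>1/2,\ \mu\in\R\qquad&\mbox{Pearson IV (Student if $\mu=0$)},\\[2pt]
e^{\kappa t-e^t},\quad\kappa>0&\mbox{log-gamma},\\[2pt]
e^{\kappa t}(1+e^t)^{-\lambda},\quad0<\kappa<\lambda&\mbox{generalized logistic},\\[2pt]
e^{-w(t)}&\mbox{two-piece exponential power},\\[2pt]
(1+w(t))^{-\lambda},\quad\lambda r>1&\mbox{two-piece generalized $t$}.
\end{array}$$

Let $\mathcal N$ be the class of laws on $\R^2$ whose density $p$ has two properties:
\begin{itemize}
\item after affine changes of $x$ and of $y$, it is of the form \eqref{sol1} or \eqref{sol2};
\item all the sections $p(x,\cdot)$ and $p(\cdot,y)$ are integrable.
\end{itemize}
Several subfamilies of $\mathcal N$ are known from conditional specification, for example the laws with normal or Cauchy conditionals \cite{ACS}. Two different profiles may be combined. An example is the density proportional to $\exp\{\kappa x-e^x(1+y^2)\}$, $\kappa>1/2$, which has normal conditionals in one direction and log-gamma conditionals in the other.

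\section{Location-scale conditionals in both directions}
We call $Y=f(X)+g(X)N$ a \emph{regular model} if $f,g\in C^3(\R)$, $g>0$, and $N$ is independent of $X$ and has a positive $C^3$ density on $\R$. Nothing is assumed about the law of $X$ or about moments. The pair $(X,Y)$ is \emph{reversible} if it satisfies \eqref{model} with both models regular.

\begin{proposition}\label{direct}
If the law of $(X,Y)$ belongs to $\mathcal N$, then $(X,Y)$ is reversible.
\end{proposition}
\begin{proof}
By symmetry it suffices to treat $Y$ given $X$. Consider \eqref{sol1}. If the second profile is quadratic, write $P=P_0(x)+P_1(x)(y-f(x))^2$. Otherwise write $P=P_0(x)+P_1(x)w(y)$. Integrability of the sections gives $P_1>0$, and also $P_0>0$ when $\lambda<\infty$. Put $S=P_0/P_1$ if $\lambda<\infty$, and $S=1/P_1$ if $\lambda=\infty$. For the three kinds in turn, take $(f,g)$ equal to
$$(f,S^{1/2}),\qquad(\log S,1),\qquad(0,S^{1/r}).$$
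These are $C^3$ functions, and the conditional density of $(Y-f(X))/g(X)$ is proportional to \eqref{std} for every value of $X$.

For \eqref{sol2}, write $Q=Q_0(x)+Q_1(x)y$. Integrability of the sections gives $Q_1\neq0$. The root $-Q_0/Q_1$ is never real, so it equals $f\pm\ii g$ with $g>0$ and a fixed sign. Then $Q=Q_1g\cdot(n\mp\ii)$, and the conditional density of $n$ does not depend on $x$.
\end{proof}

The converse is our main result.

\begin{theorem}\label{mainprob}
A pair of dependent real random variables is reversible if and only if its law belongs to $\mathcal N$. In that case both $N$ and $M$ have exceptional laws.
\end{theorem}
\begin{proof}
Let $(X,Y)$ be reversible. The law of each variable is a mixture of laws with positive densities. So $X$ and $Y$ have densities $p_X$ and $p_Y$ which are positive almost everywhere. The two models give
$$\frac{p_X(x)}{g(x)}\,p_N\left(\frac{y-f(x)}{g(x)}\right)=\frac{p_Y(y)}{k(y)}\,p_M\left(\frac{x-h(y)}{k(y)}\right)\qquad\mbox{a.e.}$$
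Thus \eqref{main} holds almost everywhere with
$$A=\log(p_X/g),\qquad B=\log(p_Y/k),\qquad \nu=\log p_N,\qquad\eta=\log p_M.$$
Fixing a suitable value of one variable shows that $A$ and $B$ have $C^3$ versions. For these versions \eqref{main} holds everywhere, and $e^\ell$ is a joint density with integrable sections. Dependence gives $\ell_{xy}\not\equiv0$. Theorem \ref{mainfun} now yields both assertions, and Proposition \ref{direct} gives the opposite implication.
\end{proof}

\begin{corollary}\label{cornoise}
A law occurs as the noise law of a dependent reversible pair if and only if it is exceptional.
\end{corollary}
\begin{proof}
It remains to realize each exceptional law. For the laws of the form \eqref{std}, use \eqref{sol1} with $\kappa_1=\kappa_2=\kappa$ and
$$P=(1+w(x))(1+w(y))+w(x)w(y).$$
For the Pearson IV laws, use \eqref{sol2} with $Q=(x-\ii)(y-\ii)+\frac12$. Each of these functions is not a product, but is bounded by a multiple of the product of two copies of the given density. After division by its integral it therefore belongs to $\mathcal N$. The proof of Proposition \ref{direct} identifies the noise.
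\end{proof}

For instance, every exceptional density is unimodal. So a regular model with multimodal noise and nonconstant $(f,g)$ is never reversible, whatever the law of the cause.

We end with the case of many variables. A \emph{regular model on a directed acyclic graph} is a system
$$X_i=f_i(X_{\pa(i)})+g_i(X_{\pa(i)})N_i,$$
where $\pa(i)$ is the set of parents of $i$, the functions $f_i$ and $g_i>0$ are of class $C^3$, and the $N_i$ are independent with positive $C^3$ densities. It is \emph{minimal} if each pair $(f_i,g_i)$ depends on each of its arguments. The reduction to two variables below follows Peters et al.\ \cite{Pet}.

\begin{corollary}\label{cordag}
Suppose that minimal regular models on graphs $\mathcal G$ and $\mathcal G'$ define the same law. If in the first model no noise $N_i$ with $\pa(i)\neq\emptyset$ is exceptional, then $\mathcal G=\mathcal G'$.
\end{corollary}
\begin{proof}
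We use induction on the number of vertices. The joint density $p$ is positive and of class $C^3$. Let $i$ be a sink of $\mathcal G$. By minimality, $\pa(i)$ is the set of those $j\neq i$ for which $\partial_i\partial_j\log p\not\equiv0$. If $i$ is also a sink of $\mathcal G'$, it has the same parents in both graphs. We then delete it and apply the induction hypothesis.

Otherwise fix a topological order of $\mathcal G'$. Let $j$ be the last child of $i$ in $\mathcal G'$, and let $T$ be the set of vertices up to and including $j$. In the factorization of $p$ along $\mathcal G'$, the factors containing $x_i$ involve only variables from $T$. Hence the parents of $i$ in $\mathcal G$ lie in $T$.

Put $S=T\setminus\{i,j\}$. The noise $N_i$ of the first model is independent of $(X_j,X_S)$. The noise of the second model at $j$ is independent of $(X_i,X_S)$. So for almost every $x_S$, the pair $(X_j,X_i)$ given $X_S=x_S$ is reversible, with $N_i$ as one of its noises. By minimality of the second model, this pair is dependent for $x_S$ in a nonempty open set. Thus $\pa(i)\neq\emptyset$, and $N_i$ is exceptional by Theorem \ref{mainprob}. This is a contradiction.
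\end{proof}

\end{document}
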